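\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hspace*{\fill}$\square$\smallskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{{\bf A short proof of localization for controlled
random walks and martingales}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurel-Gurevich, Peres and Zeitouni showed that if a simple random walk may be
held in place with an adapted probability at most $q$, then the best chance of
being at the origin at time $n$ decays polynomially, with an exponent that is
below $1/2$ for every $q>0$ and tends to $0$ as $q\to 1$. We give a short proof
that uses only calculus and induction. The upper bound, together with their
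delocalization theorem for martingales, comes from the function $s/(s+x^2)$.
The lower bound comes from two Gaussians glued together.
\end{abstract}

\section{Introduction and statement of results}

Let $\{M_i\}_{i\geq 0}$ be a martingale, with filtration $\F_i$, whose steps are
bounded and whose conditional variances stay away from zero. If the steps are
i.i.d., then $P(|M_n|\leq 1)=O(n^{-1/2})$. Gurel-Gurevich, Peres and Zeitouni
\cite{GPZ} discovered that a martingale which adjusts its variance along the way
can do far better. The purpose of this note is to give a simpler proof of their
main result, Theorem \ref{theo-main} below. It has the following consequence.

\begin{corollary}\label{cor-main}
Given $\alpha>0$, one can find $\beta,c>0$ and, for each $n\geq 1$, a martingale
started at $0$, with $|M_{i+1}-M_i|\leq 1$ and
$P(|M_{i+1}-M_i|=1\mid\F_i)>\beta$, for which
$$P(|M_n|\leq 1)\geq cn^{-\alpha}\,.$$
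\end{corollary}

In the other direction, some polynomial decay is unavoidable. This goes back to
de la Rue \cite{TDLR}, and was strengthened in \cite{GPZ}. We prove it with
explicit constants.

\begin{theorem}\label{theo-gen}
Let $\delta\in(0,1]$ and $h\geq 1$. Suppose that the martingale $\{M_i\}$
satisfies $|M_{i+1}-M_i|\leq h$ and $E((M_{i+1}-M_i)^2\mid\F_i)\in[\delta,1]$
almost surely. Then for all $n\geq 1$,
\begin{equation}\label{gen-UB}
\sup_z P(|M_n-z|\leq h)<2\,(h^2/n)^{\delta/40}\,.
\end{equation}
\end{theorem}
The choice $h=n^\beta$, $\beta\in[0,1/2)$, gives \cite[Theorem 1]{GPZ}, with
exponent $(1-2\beta)\delta/40$.

The main result concerns \textit{controlled random walks}. Given $q\in(0,1)$,
write $\U_q$ for the set of sequences $u=\{u_i\}_{i\geq 0}$ in which
$u_i\in[0,q]$ is a function of the path of the walk up to time $i$. The walk
$\{S_i^u\}$ starts at $0$, and its steps obey
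$$
P(S_{i+1}^u=S_i^u\mid\F_i)=u_i\,,\qquad
P(S_{i+1}^u=S_i^u\pm 1\mid\F_i)=(1-u_i)/2\,,
$$
where $\F_i=\sigma(S_0^u,\ldots,S_i^u)$.

\begin{theorem}[{\cite[Theorem 2]{GPZ}}]\label{theo-main}
For each $q\in(0,1)$ there are exponents $\sigma_\pm(q)\in(0,1/2)$ and constants
$c,C\in(0,\infty)$ such that, for all $n\geq 1$,
\begin{equation}\label{bounds}
cn^{-\sigma_-(q)}<\sup_{u\in\U_q}P(S_n^u=0)<Cn^{-\sigma_+(q)}\,,
\end{equation}
and $\sigma_-(q)\to 0$ as $q\nearrow 1$.
\end{theorem}
Our proof gives the values
\begin{equation}\label{eq-exponents}
\sigma_+(q)=\frac{1-q}{40}\,,\qquad
\sigma_-(q)=\frac12-\frac12\left(1-\sqrt{1-q}\right)^3\,.
\end{equation}

In \cite{GPZ}, the upper bound is proved by following the martingale through
nested space-time boxes; see \cite{PSS,PQ} for later forms of that argument. The
lower bound there takes two multiscale constructions. One gives $\sigma_-<1/2$,
using reversibility, a heat kernel bound and local estimates for the lazy walk.
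The other gives $\sigma_-\to 0$. Here a single control and a single computation
give both.

The work closest to ours is that of Armstrong and Zeitouni \cite{AZ}, who obtain
matching exponents, in every dimension. They compare the value function with the
exact self-similar solution of a fully nonlinear parabolic equation, so their
proof rests on the existence theory of \cite{AT} and on regularity and decay
estimates for that solution. Several ideas used below come from \cite{AT,AZ}:
comparing with a self-similar function through Taylor's formula, correcting its
tail by a function that decays more slowly, and estimating the exponent by test
functions. In one dimension the equation is Barenblatt's \cite{BaS,KPV}, and its
exact profiles can be written by gluing special functions at an inflection point
\cite{HS}; our profile is an elementary substitute for these. A backward
induction similar to our upper bound, with Gaussian test functions and
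deterministic variances, appears in \cite{LPS}. What we add is a choice of test
functions for which everything can be checked by hand. No result of these papers
is used in the proofs.

\section{Proofs}

Each bound is an induction on the time that remains, and rests on one lemma about
an explicit function.

\subsection{Upper bound - Proof of Theorem \ref{theo-gen}}

Put $f_s(x)=s/(s+x^2)$. The next lemma says that every step gains a factor
$1-\delta/(2s)$, provided that we widen the function slightly.

\begin{lemma}\label{lem-upper}
Let $h\geq 1$ and $s\geq 20h^2$. If $E\xi=0$, $|\xi|\leq h$ and
$E\xi^2\in[\delta,1]$, then for all $x\in\reals$,
$$Ef_s(x+\xi)\leq\Big(1-\frac{\delta}{2s}\Big)f_{s+20}(x)\,.$$
\end{lemma}
\textit{Proof of Lemma \ref{lem-upper}.}
Write $D=s+x^2$ and $w=(2x+\xi)\xi$. Since $D+w=s+(x+\xi)^2\geq s$,
$$
f_s(x+\xi)=\frac{s}{D+w}
=\frac sD-\frac{sw}{D^2}+\frac{sw^2}{D^2(D+w)}
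\leq f_s(x)+\frac{w^2-sw}{D^2}\,.
$$
We have $Ew=E\xi^2$ and $Ew^2\leq(8x^2+2h^2)E\xi^2\leq(8x^2+s/2)E\xi^2$. Hence
$$
Ef_s(x+\xi)\leq f_s(x)+\frac{8x^2-\delta s/2}{D^2}
=\Big(1-\frac{\delta}{2s}\Big)f_s(x)+\Big(8+\frac\delta2\Big)\frac{x^2}{D^2}\,.
$$
Finally, $D\geq s\geq 20$ gives
$$f_{s+20}(x)-f_s(x)=\frac{20x^2}{D(D+20)}\geq\frac{10x^2}{D^2}\,,$$
and also $10(1-\delta/(2s))\geq 9\geq 8+\delta/2$.
\qed

\noindent
\textit{Proof of Theorem \ref{theo-gen}.}
Let $s_k=20(h^2+k)$. For $k=0,\ldots,n-1$ in turn, apply Lemma \ref{lem-upper}
with $s=s_k$ to the step $M_{n-k}-M_{n-k-1}$, conditionally on $\F_{n-k-1}$.
As $f_{s_n}\leq 1$, we get
$$
Ef_{s_0}(M_n-z)\leq\prod_{k=0}^{n-1}\Big(1-\frac{\delta}{2s_k}\Big)
\leq\exp\Big(-\frac{\delta}{40}\sum_{k=0}^{n-1}\frac1{h^2+k}\Big)
\leq\Big(\frac{h^2}{h^2+n}\Big)^{\delta/40}.
$$
Since $f_{s_0}\geq 20/21$ on $[-h,h]$, Markov's inequality gives \eqref{gen-UB}.
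\qed

\subsection{Proof of Theorem \ref{theo-main}}

Theorem \ref{theo-gen} with $h=1$ and $\delta=1-q$ is the upper bound in
\eqref{bounds}. For the lower bound, set $\mu=\sqrt{1-q}$, so that the variance
of a step can be chosen in $[\mu^2,1]$. Fix any $\sigma$ with
\begin{equation}\label{eq-sigma}
\frac12-\frac12(1-\mu)^2<\sigma<\frac12\,,
\qquad\mbox{that is,}\quad 2\mu-\mu^2<2\sigma<1\,.
\end{equation}
We will show that the control which is slow inside a parabola and fast outside,
\begin{equation}\label{eq-control}
u_i=\begin{cases}
q, & i<n \mbox{ and } |S_i^u|\leq 1+\mu\sqrt{n-1-i}\,,\\
0, & \mbox{otherwise,}
\end{cases}
\end{equation}
achieves $P(S_n^u=0)>cn^{-\sigma}$. This is all that is needed, because the
exponent $\sigma_-(q)$ in \eqref{eq-exponents} satisfies \eqref{eq-sigma} and
tends to $0$ as $q\nearrow 1$.

Define
$$L_v\phi(y)=v\phi''(y)+y\phi'(y)+2\sigma\phi(y)\,.$$
The inequality $L_v\phi\geq 0$ says that $t^{-\sigma}\phi(x/\sqrt t)$ is a
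subsolution of the heat equation with variance $v$. At an inflection point of
$\phi$ the choice of $v$ does not help, and we need $2\sigma\geq|y\phi'/\phi|$.
This ratio equals $1$ for every centered Gaussian. Gluing a narrow Gaussian to
the tail of a shifted standard one brings it down to $\mu$.

\begin{lemma}\label{lem-lower}
There are constants $R>1$, $\kappa>0$ and a piecewise smooth function
$\phi\in C^1(\reals)$, with $\phi(0)>0$ and $\phi(y)\leq 0$ for $|y|\geq R$,
such that for $y\neq\pm\mu$,
\begin{equation}\label{eq-strict}
L_{\mu^2}\phi(y)\geq\kappa\ \ \mbox{if } |y|\leq\mu+\kappa\,,\qquad
L_1\phi(y)\geq\kappa\ \ \mbox{if } \mu<|y|\leq 3R\,.
\end{equation}
\end{lemma}
\textit{Proof of Lemma \ref{lem-lower}.}
Let $g(y)=e^{-y^2/2}$ and
$$
\psi(y)=\begin{cases}
e^{-y^2/(2\mu)}, & |y|\leq\mu\,,\\
e^{(1-\mu)/2}\,g(|y|+1-\mu), & |y|\geq\mu\,.
\end{cases}
$$
At $y=\mu$ both formulas give $\psi=-\psi'=e^{-\mu/2}$, so $\psi\in C^1$. As
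$|y|$ increases through $\mu$, the ratio $\psi''/\psi$ jumps up, from $1-1/\mu$
to $0$. Differentiating, and using \eqref{eq-sigma},
\begin{align*}
L_{\mu^2}\psi/\psi&=2\sigma-\mu-(1/\mu-1)y^2\geq 2\sigma-2\mu+\mu^2>0\,,
&&|y|<\mu\,,\\
L_1\psi/\psi&=2\sigma-1+(1-\mu)(|y|+1-\mu)\geq 2\sigma-\mu>0\,,
&&|y|>\mu\,.
\end{align*}
Take $\phi=\psi-\eps g$, with $\eps\in(0,1)$ so small that $L_{\mu^2}\phi$ is
still bounded below by a positive constant on $(-\mu,\mu)$. Because the jump of
$\phi''$ at $|y|=\mu$ is upward, the same holds on a slightly larger interval.
For $|y|>\mu$ we have $L_1\phi\geq(2\sigma-\mu)\psi$, since
$L_1g=(2\sigma-1)g<0$. Lastly, $\phi(0)=1-\eps>0$, and $\psi/g\to 0$ at infinity,
so $\phi\leq 0$ outside some interval $(-R,R)$ with $R>1$. Now \eqref{eq-strict}
holds for all small $\kappa>0$.
\qed

\noindent
\textit{Proof of the lower bound in Theorem \ref{theo-main}.}
For $x\in\ZZ$ and integers $t\geq 0$, let $v_t(x)=\mu^2$ if
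$|x|\leq 1+\mu\sqrt t$, and $v_t(x)=1$ otherwise. Under \eqref{eq-control}, the
step after which $t$ steps remain has transition operator
$$Q_tf(x)=f(x)+\tfrac12v_t(x)\big(f(x+1)+f(x-1)-2f(x)\big)\,.$$
Thus $P(S_n^u=0)=W_n(0)$, where $W_0={\bf 1}_{\{0\}}$ and $W_{t+1}=Q_tW_t$. Note
that $W_t\geq 0$, and that $W_t(x)>0$ for $|x|\leq t$, since the walk can head
straight to $0$ and then wait there.

Put $F_t(x)=t^{-\sigma}\phi(x/\sqrt t)$. We claim that there is an integer
$t_0\geq R^2$ such that
\begin{equation}\label{eq-sub}
Q_tF_t(x)\geq F_{t+1}(x)\qquad
\mbox{for } t\geq t_0 \mbox{ and } |x|\leq 2R\sqrt t\,.
\end{equation}
Write $v=v_t(x)$, $y_r=(x+r)/\sqrt t$ and $G(y)=y\phi'(y)+2\sigma\phi(y)$. By
Taylor's formula in space and differentiation in time,
\begin{align*}
Q_tF_t(x)-F_t(x)&=\tfrac12t^{-\sigma-1}\int_{-1}^1(1-|r|)\,v\phi''(y_r)\,dr\,,\\
F_t(x)-F_{t+1}(x)&=\tfrac12\int_t^{t+1}s^{-\sigma-1}G(x/\sqrt s)\,ds\,.
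\end{align*}
All the points $y_r$ and $x/\sqrt s$ lie in $[-3R,3R]$, where $G$ is uniformly
continuous, and they are within $O(t^{-1/2})$ of each other. The weight $1-|r|$
has integral $1$, so adding the two lines gives
$$
Q_tF_t(x)-F_{t+1}(x)
=\tfrac12t^{-\sigma-1}\Big(\int_{-1}^1(1-|r|)\,L_v\phi(y_r)\,dr+o(1)\Big)
$$
as $t\to\infty$, uniformly in $|x|\leq 2R\sqrt t$. If $v=1$ then $|y_r|>\mu$,
while if $v=\mu^2$ then $|y_r|\leq\mu+2/\sqrt t$. In both cases
\eqref{eq-strict} shows that the integral is at least $\kappa$ for large $t$.
This proves \eqref{eq-sub}.

The function $F_{t_0}$ can be positive only where $|x|<R\sqrt{t_0}\leq t_0$, and
$W_{t_0}>0$ at these finitely many points. Hence $W_{t_0}\geq c_0F_{t_0}$ on
$\ZZ$ for some $c_0>0$. Suppose that $W_t\geq c_0F_t$ on $\ZZ$ for some
$t\geq t_0$. If $|x|\leq 2R\sqrt t$, then by \eqref{eq-sub},
$$W_{t+1}(x)=Q_tW_t(x)\geq c_0Q_tF_t(x)\geq c_0F_{t+1}(x)\,.$$
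Otherwise $|x|\geq R\sqrt{t+1}$, and $W_{t+1}(x)\geq 0\geq c_0F_{t+1}(x)$. By
induction,
$$P(S_n^u=0)=W_n(0)\geq c_0\phi(0)\,n^{-\sigma}\qquad\mbox{for all } n\geq t_0\,.$$
Since $W_n(0)>0$ for every $n$, decreasing the constant gives
$P(S_n^u=0)>cn^{-\sigma}$ for all $n\geq 1$.
\qed

Corollary \ref{cor-main} follows by choosing $q$ with $\sigma_-(q)\leq\alpha$,
and taking $M_i=S_i^u$ for the control \eqref{eq-control} and $\beta=(1-q)/2$.

\section{Concluding remark}

Bang-bang controls with a roughly parabolic boundary were suggested in
\cite[Section 3]{GPZ}, where the authors report that they could obtain an
exponent below $1/2$ in this way only for large $q$. The argument above shows
that \eqref{eq-control} does so for every $q\in(0,1)$.

Unlike \cite{AZ}, we do not identify the exact exponent, but we do get a bound on
it. Let $\alpha(1,\lambda)$ be the one-dimensional exponent of
\cite[Corollary 1.1]{AZ}. The martingale $\sqrt2\,S^u$ belongs to the class
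considered there, with $\lambda=1-q$, so \eqref{eq-sigma} gives
$$\alpha(1,\lambda)\leq\sqrt\lambda-\lambda/2\,.$$
For small $\lambda$, this is below both sides of the estimate
$c\lambda^{1/4+\delta}\leq\alpha(d,\lambda)\leq C\lambda^{1/4-\delta}$ stated in
\cite[(1.10)]{AZ}. The lower half of that estimate therefore appears to need
correction when $d=1$.

\end{document}
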